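# BTZ extensions: exact criteria for completeness and maximality, and a proof of Brunswic's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunswic proved that, for flat singular spacetimes of dimension 2+1, the joint property "Cauchy-complete and Cauchy-maximal" is conserved when extreme BTZ lines are removed or maximally added. We separate the two properties and give a necessary and sufficient condition for each, in every dimension at least three and for every constant curvature. The condition for completeness is an integral test along each line. We also prove Brunswic's conjecture that three alternating extensions produce a spacetime that is both Cauchy-maximal and BTZ-maximal, and we show that this spacetime is universal.

## 1. Introduction

We consider spacetimes of dimension $n+1\ge3$ and constant curvature $\kappa$ with two kinds of singular lines: massive particles and extreme BTZ white-hole lines. Near a BTZ line $\{r=0\}$ the metric is
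$$\kappa r^2du^2-2\,du\,dr+r^2h, \tag{1}$$
where $h$ is a flat metric of volume $2\pi$ on a closed $(n-1)$-manifold. The number of lines may be infinite, and for $n=2$ the cone angles of the particles are arbitrary. Precise definitions are in Sections 2 and 3.

A globally hyperbolic spacetime $M$ is *Cauchy-complete* if it has a complete, piecewise smooth, spacelike Cauchy surface. It is *Cauchy-maximal* if it has no proper Cauchy extension. A *BTZ-extension* of $M$ is a globally hyperbolic spacetime $N$ containing $M$ as an open subset, such that $N\setminus M$ consists of BTZ points. We call $M$ *BTZ-maximal* if it has no proper BTZ-extension. We write $M^\circ$ for $M$ minus its BTZ lines, and $\mathsf C(M)$, $\mathsf B(M)$ for the maximal Cauchy extension and the maximal BTZ-extension.

### Previous results

Extreme BTZ lines appear in the classification of singularities by Barbot, Bonsante and Schlenker [1]. Brunswic introduced BTZ-extensions and constructed $\mathsf B(M)$ for $n=2$, $\kappa=0$. The best conservation result I know is the main theorem of [2], in the form given in [3, Theorem 3].

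> **Theorem (Brunswic).** Let $n=2$, $\kappa=0$, and let $M$ be globally hyperbolic. The following are equivalent:
>
> (i) $M^\circ$ is Cauchy-complete and Cauchy-maximal;
>
> (ii) some BTZ-extension of $M$ is Cauchy-complete and Cauchy-maximal;
>
> (iii) $\mathsf B(M)$ is Cauchy-complete and Cauchy-maximal.

Brunswic also showed by an example that $\mathsf{BC}(M)$ need not be Cauchy-maximal. He conjectured that $\mathsf{CBC}(M)$ is always both Cauchy-maximal and BTZ-maximal [2, Conjecture 1]. I know of no earlier proof of this conjecture.

### New results

The parameter $u$ along a BTZ line $\ell\subset N$ is canonical up to an additive constant. We say that $\ell$ is *future complete* if $u$ is unbounded above. We say that $\ell$ is *prolongable* if it is properly contained in a BTZ line of a BTZ-extension of $N$.

The radial light rays issuing from $\ell(u)$ have $r$ as an affine parameter. Let $w(u)\in(0,\infty]$ be the largest number such that all these rays exist in the regular part of $N$ for $0<r<w(u)$. The function $w$ is lower semicontinuous. We call $\ell$ **thick** if it is future complete and
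$$\int_{u_0}^{\infty}\sqrt{\frac{w(u)}{u}}\,du=\infty\qquad\text{for all large }u_0. \tag{2}$$

The following statements hold for all $n\ge2$ and $\kappa\in\mathbb R$.

**Theorem A.** *Let $N$ be globally hyperbolic, let $L$ be any union of BTZ lines of $N$, and let $M=N\setminus L$.*

1. *$M$ is Cauchy-complete if and only if $N$ is Cauchy-complete and every line of $L$ is thick.*
2. *$N$ is Cauchy-maximal if and only if $M$ is Cauchy-maximal and every line of $L$ is future complete and not prolongable.*
3. *If $N$ is Cauchy-maximal, all its BTZ lines are thick.*

**Theorem B.** *Let $M$ be globally hyperbolic.*

1. *Every Cauchy extension of $\mathsf{BC}(M)$ is BTZ-maximal. In particular, $\mathsf E(M):=\mathsf{CBC}(M)$ is both Cauchy-maximal and BTZ-maximal.*
2. *Let $N$ be obtained from $M$ by finitely many Cauchy extensions and BTZ-extensions, in any order. Then $\mathsf E(N)\cong\mathsf E(M)$ by an isomorphism fixing $M$. Thus every such $N$ embeds in $\mathsf E(M)$, and $\mathsf E(M)$ is the only one that is maximal in both senses.*

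**Corollary C.** *Every BTZ-extension of a Cauchy-complete spacetime is Cauchy-complete. Moreover, Brunswic's conditions (i)–(iii) are equivalent for all $n\ge 2$ and all $\kappa$.*

The equivalences A.1 and A.2, and Theorem B, are new already for $n=2$, $\kappa=0$. In that case A.3, and the fact that removing BTZ lines preserves maximality, are essentially contained in [2]. The idea of modifying Cauchy surfaces inside tubes also comes from [2]. Section 3 adapts arguments of Geroch [6], and Section 4 follows the strategy of Choquet-Bruhat–Geroch [4] and Sbierski [7].

The existence of $\mathsf C$ is treated in [2] in the flat case and in [1, Proposition 6.24] for anti-de Sitter 3-manifolds with particles. Our setting is wider, so we prove the foundational results we need, including the existence of $\mathsf C$ and $\mathsf B$.

## 2. Singular spacetimes

### Models

Let $m\in\{0,1\}$. Let $(F,h)$ be a closed connected Riemannian $(n-1)$-manifold of constant curvature $m$; for $n=2$ it is any circle. If $m=0$, normalize its volume to $2\pi$. On $\mathbb R\times\operatorname{Cone}(F)$ use coordinates $(u,v,\theta)$, with $v\ge0$ and $\theta\in F$, and put
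$$g_0=-m\,du^2-2\,du\,dv+v^2h,\qquad Q=-u(mu+2v),\qquad \Omega=(1+\kappa Q/4)^{-1}.$$
The *model* is $X=\{1+\kappa Q/4>0\}$ with the metric $g=\Omega^2g_0$, time-oriented by $t=u+v$. Its *axis* is $\{v=0\}$ and its *origin* $o$ is the point $u=v=0$.

If $m=1$, then $g_0=-dt^2+dv^2+v^2h$. If $m=0$, take local Euclidean coordinates $\theta$ on $F$ and set $U=u+v|\theta|^2/2$, $Y=v\theta$. Then $g_0=-2\,dU\,dv+|dY|^2$. In both cases $g_0$ is flat and $Q$ is the Minkowski quadratic form, so $g$ has curvature $\kappa$.

There are three types of model.

- *Regular:* $m=1$ and $F$ is the unit sphere. Here $\operatorname{Reg}X=X$.
- *Particle:* $m=1$ and $F$ is not the unit sphere. Here $\operatorname{Reg}X=\{v>0\}$.
- *BTZ:* $m=0$. Here $\operatorname{Reg}X=\{v>0\}$, and the substitution $r=\Omega v$ gives (1).

For $n=2$, $\kappa=0$ these are the models of [2, 3], whose BTZ coordinates are $\tau=u+v/2$ and $r=v$.

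An *isomorphism* is a homeomorphism that restricts to a time-oriented isometry of regular parts. A *spacetime* is a second countable Hausdorff space, with a Lorentzian regular part, that is locally isomorphic to open subsets of models. One may also require orientations throughout, as in [2]; the proofs are unchanged.

The models are locally homogeneous along their axes. For $m=0$, translate $u$ in (1). For $m=1$, use the transvections of the regular model along its axis, which act only on $(u,v)$. So every point has a *centred* chart, sending it to $o$.

Connected open sets have connected dense regular part. This gives *unique continuation*: the set where two local isomorphisms have the same germ is open and closed.

Put $I=\{u>0\}\cap\operatorname{Reg}X$.

**Lemma 1.** *Let $\varphi$ be a time-oriented isometry between open subsets of $\operatorname{Reg}X$ and $\operatorname{Reg}X'$ that contain the parts of $I$ and $I'$ near the origins. Suppose that $\varphi(x)\to o'$ as $x\to o$ in $I$, and likewise for $\varphi^{-1}$. Then on $I$ near $o$, the map $\varphi$ agrees with an isomorphism $X\to X'$ sending $o$ to $o'$. If $X$ is singular, this isomorphism is $(u,v,\theta)\mapsto(u,v,A\theta)$ for an isometry $A:F\to F'$.*

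*Proof.* Let $T=\int_0^{\sqrt{-Q}}(1-\kappa\sigma^2/4)^{-1}d\sigma$. On $I$ the metric has the form $-dT^2+s(T)^2g_H$. Here $H$ is hyperbolic space in the regular case, and otherwise
$$H=(0,\infty)\times F,\qquad g_H=\frac{dv^2}{m+v^2}+v^2h.$$
Future timelike curves in $\operatorname{Reg}X$ issuing from $o$ lie in $I$, since $u$ increases along them. The longest one ending at $x$ is the ray with constant $H$-coordinate, and its length is $T(x)$.

Applying this to $\varphi$ and $\varphi^{-1}$ shows that near $o$ the map $\varphi$ preserves $T$ and the rays. It is therefore induced by an isometry $H\to H'$.

The three types of $H$ are, respectively, complete and simply connected, incomplete, and complete but not simply connected. So the types agree. In the regular case the isometry comes from a Lorentz transformation. For a particle, it preserves the distance to the missing point, hence $v$. In the BTZ case it preserves, up to a constant, the Busemann function $\log v$ of the finite-volume end. The constant vanishes because the level sets have volume $2\pi v^{n-1}$.

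In both singular cases the isometry preserves $v$ and its gradient lines, so it has the stated form. ∎

Thus the type of a point is well defined. Near a BTZ point, changes of chart have the form
$$(u,r,\theta)\mapsto(u+a,r,A\theta). \tag{3}$$
A *singular line* is a component of the singular set. These lines form a locally finite family of closed sets.

### Causality

The closure of the causal relation of $g_0$ is the following order. For $m=1$, we have $x\le x'$ when $t'-t$ is at least the distance between the projections to $\operatorname{Cone}(F)$. For $m=0$, the coordinates $(U,v,Y)$ give
$$x\le x'\iff u\le u',\quad v\le v',\quad 2(u'-u)(v'-v)\ge vv'\,d_F(\theta,\theta')^2. \tag{4}$$

A *causal curve* in a spacetime is a continuous curve that is locally strictly increasing for these orders. This defines $\le$ and $J^\pm$ globally. A *future set* is a set $V$ with $J^+(V)\subset V$; past sets are defined dually. A set is *causally convex* if it contains every causal curve whose endpoints it contains.

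By (4), the past of a BTZ point lies in its line. We use three further facts.

**(C1)** In both models, $x\le x'$ implies that the cone distance is at most $t'-t$. Patch the metrics $dt^2+dv^2+v^2h$ and rescale to obtain a complete auxiliary length metric. A causal curve is inextendible in a given direction exactly when its auxiliary length in that direction is infinite. By Arzelà–Ascoli, causal curves starting in a compact set subconverge to a causal curve, possibly a point. The limit is inextendible if the lengths tend to infinity. On compact sets, Lorentzian length is bounded by a multiple of auxiliary length.

**(C2)** If $V$ is open, so is $J^\pm(V)$. In the models this follows from the formulas for $\le$. In general, subdivide a causal curve into pieces lying in charts. Consequently, if $x_j\to x$ and $y\in J^\pm(x)$, there are $y_j\in J^\pm(x_j)$ with $y_j\to y$.

**(C3)** In a small chart centred at $p$, define $G^\pm(p)$ as follows. For $m=1$, let $G^\pm(p)=\{\pm t>v\}$. For $m=0$, let
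$$G^+(p)=\{u>0,\ v>0\},\qquad G^-(p)=\{u<0,\ v=0\}.$$
Then $p\in\operatorname{int}J^\mp(z)$ for every $z\in G^\pm(p)$, and some causal curve from $p$ immediately enters $G^\pm(p)$. The set $G^+(p)$ contains no BTZ point.

## 3. Global hyperbolicity and extensions

A *Cauchy surface* is a subset met exactly once by every inextendible causal curve. A spacetime is *globally hyperbolic* if it has one. For a Cauchy surface $S$, put $S^\pm=J^\pm(S)\setminus S$.

**Lemma 2.** *(a) Let $S$ be a Cauchy surface of $M$. Then $M=S^-\sqcup S\sqcup S^+$ with $S^\pm$ open, and $S$ is locally a continuous graph $u=f(v,\theta)$. For compact $K$, the sets $J^\mp(K)\cap J^\pm(S)$ are compact. Moreover:*

$(*)$ *for every compact $K$, the causal curves with both ends in $K$ lie in one compact set and have bounded auxiliary length.*

*(b) Suppose $(*)$ holds. Then $\le$ is a closed order, and $J^+(K)\cap J^-(K')$ is compact for compact $K,K'$. No compact set contains a future- or past-inextendible causal curve. Every point has arbitrarily small causally convex neighbourhoods. Finally, $M$ has a Cauchy surface.*

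*Proof.* (a) The partition is immediate. Let $x\in S^+$, and follow a past-inextendible causal curve from $x$ that starts in $G^-(x)$. It meets $S$ strictly to the past of $x$, so it contains some $z\in G^-(x)\cap S^+$. Then $x\in\operatorname{int}J^+(z)\subset S^+$. So $S^+$ is open, and similarly $S^-$ is open. The $u$-coordinate lines are causal, so $S$ is locally a continuous graph.

Past-directed causal curves that start in $K$ and stay in the closed set $J^+(S)$ have bounded auxiliary length. Otherwise (C1) would give a past-inextendible causal curve that never enters $S^-$. This bound, its time dual and (C1) give the remaining claims.

(b) The first three claims follow from (C1). The open causally convex sets $J^+(V)\cap J^-(V)$ then shrink to a point when $V$ does.

Choose continuous compactly supported functions $f_j:M\to[0,1]$ such that the sets $\{f_j>0\}$ form a basis. Put
$$t^\pm(x)=\sum_j2^{-j}\max_{J^\pm(x)}f_j.$$
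Each term is lower semicontinuous by (C2), and upper semicontinuous because $\le$ is closed. So $t^\pm$ are continuous and positive. Along causal curves, $t^-$ strictly increases and $t^+$ strictly decreases.

By $(*)$, a future-inextendible causal curve eventually leaves each $J^-(\operatorname{supp}f_j)$, so $t^+\to0$ along it. Dually, $t^-\to0$ towards the past. Hence $\{t^+=t^-\}$ is a Cauchy surface. ∎

In particular, open causally convex subsets of globally hyperbolic spacetimes are globally hyperbolic.

Write $[x,S]$ for the compact union of all causal segments joining $x$ to $S$. By compactness and closedness of $\le$,
$$\{x:[x,S]\subset O\}\text{ is open whenever }O\text{ is open}. \tag{5}$$

As in [2], the words "piecewise smooth" and "spacelike" refer to the regular part of $S$. A path in $S$ is *divergent* if it eventually leaves every compact subset of $S$. We call $S$ *complete* if every divergent locally Lipschitz path in its regular part has infinite length. This is the Hopf–Rinow form of metric completeness.

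Let $M$ be globally hyperbolic and open in a spacetime $M'$. Then $M'$ is a *Cauchy extension* of $M$ if a Cauchy surface of $M$ is also one of $M'$. An inextendible causal curve of $M'$ meets $M$ in components that are inextendible in $M$. Therefore:

**(CE)** *$M'$ is a Cauchy extension of $M$ if and only if every inextendible causal curve of $M'$ meets $M$ in a nonempty interval.*

In that case $M$ is causally convex in $M'$, and every Cauchy surface of $M$ is one of $M'$.

**Lemma 3.** *(a) Let $L$ be a union of BTZ lines in a globally hyperbolic $N$. Then $N\setminus L$ is globally hyperbolic. If $\Sigma$ is a Cauchy surface of $N\setminus L$, each point of $L$ has a neighbourhood $V$ with $V\setminus L\subset\Sigma^-$.*

*(b) Let $N$ be a BTZ-extension of $M$. Then $M$ is a future set in $N$. The union $M^\sharp$ of $M$ and the BTZ lines of $N$ that meet $M$ is a Cauchy extension of $M$.*

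*Proof.* (a) The set $N\setminus L$ is an open future set, hence globally hyperbolic. Given $p\in L$, take a radial light ray issuing from a slightly later point of its line. It is past-inextendible in $N\setminus L$, so it contains some $z\in\Sigma^-\cap G^+(p)$. Take $V=\operatorname{int}J^-(z)$.

(b) Suppose that a causal curve first leaves $M$ at $q$. It reaches $q$ along a BTZ line. In a chart centred at $q$, we have $p=(-\varepsilon,0)\in M$ for small $\varepsilon>0$. Fix a nearby $z=(0,v_0,\theta)$ with $v_0>0$.

The points $(0,v,\theta)$ with $0<v\le v_0$ lie on causal curves from $p$ to $z$ that are regular except at $p$. So they lie in the compact set $J_M^+(p)\cap J_M^-(z)$. They converge to $q$, so $q\in M$, a contradiction.

An inextendible causal curve of $M^\sharp$ either contains a non-BTZ point or is a whole BTZ line. In both cases it meets the future set $M$, so (CE) applies. ∎

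Thus every BTZ-extension is a Cauchy extension followed by the addition of whole lines.

## 4. Gluing

**Lemma 4.** *Let $M_1,M_2$ be globally hyperbolic, and let $\varphi:U_1\to U_2$ be an isomorphism between open causally convex subsets. Suppose that $x_j\to p_1$ and $\varphi(x_j)\to p_2$. Suppose also that, for one fixed sign, each $p_i$ has a neighbourhood $O_i$ with*
$$J^\pm(U_i\cap O_i)\cap O_i\subset U_i.$$
*Then there is an isomorphism from a neighbourhood $V$ of $p_1$ onto a neighbourhood of $p_2$ that agrees with $\varphi$ on $U_1\cap V$.*

*Proof.* By (C3), $U_i$ contains the part of $G^\pm(p_i)$ near $p_i$. We claim that $\varphi(z)\to p_2$ as $z\to p_1$ in $G^\pm(p_1)$. We give the argument for the sign $+$; the other is dual.

For $z\in G^+(p_1)$ near $p_1$, we have $x_j\le z$ eventually, so $p_2\le\varphi(z)$. Symmetrically, $p_1\le\varphi^{-1}(z')$ for $z'\in G^+(p_2)$ near $p_2$. Let $P$ be a small causally convex neighbourhood of $p_2$, and let $P'\subset P\cap U_2$ be an open set containing such a $z'$. By (C2), $J^-(\varphi^{-1}P')$ is a neighbourhood of $p_1$. For $z$ as above in this neighbourhood,
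$$\varphi(z)\in J^+(p_2)\cap J^-(P')\subset P.$$
This proves the claim. The same holds for $\varphi^{-1}$.

We next find an isomorphism $\Phi$ between neighbourhoods of $p_1$ and $p_2$ that has the same germ as $\varphi$ at points of $G^\pm(p_1)$ arbitrarily near $p_1$.

- If the sign is $+$, use Lemma 1.
- If the sign is $-$ and neither point is BTZ, use Lemma 1 after the reflection $t\mapsto-t$.
- If the sign is $-$ and one point is BTZ, the claim shows that both are, and that $\varphi$ matches the negative half-axes near the origins. Along them $\varphi$ has the form (3), with $a$ and $A$ locally constant, hence constant. The claim gives $a=0$, and (3) defines $\Phi$.

Take a causally convex neighbourhood $V_0\subset O_1$ of $p_1$ in the domain of $\Phi$. Choose $z\in V_0\cap G^\pm(p_1)$ where the germs agree, and set $V=V_0\cap\operatorname{int}J^\mp(z)$. Every point of $U_1\cap V$ is joined to $z$ by a causal curve in $U_1\cap V_0$. Unique continuation finishes the proof. ∎

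**Proposition 5.** *Let $S_i$ be a Cauchy surface of $M_i$, for $i=1,2$. Let $\varphi_0$ embed a neighbourhood of $S_2$ in $M_1$, with $\varphi_0(S_2)\subset S_1$. Then there are an open set $U$ with $S_2\subset U\subset M_2$, and an embedding $\varphi:U\to M_1$ equal to $\varphi_0$ near $S_2$, such that:*

1. *for $x\in U$, we have $[x,S_2]\subset U$ and $\varphi([x,S_2])=[\varphi(x),S_1]$;*
2. *the graph of $\varphi$ is closed in $M_2\times M_1$;*
3. *$M_1\cup_\varphi M_2$ is a Cauchy extension of $M_1$.*

*In particular, $U=M_2$ if $M_1$ is Cauchy-maximal.*

*Proof.* Call an open set $U\supset S_2$ *admissible* if it contains $[x,S_2]$ for each $x\in U$ and carries a local isomorphism to $M_1$ equal to $\varphi_0$ near $S_2$. If an open set $O\supset S_2$ carries such a map, then $\{x:[x,S_2]\subset O\}$ is admissible by (5). By unique continuation, the maps on two admissible sets agree on their intersection. So there is a largest admissible pair $(U,\varphi)$. Note that $\varphi(U\cap S_2^\pm)\subset S_1^\pm$.

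(1) A causal segment from $\varphi(x)$ to $S_1$ lifts to one from $x$ to $S_2$. Indeed, a partial lift stays in the compact set $[x,S_2]\subset U$, so it can be continued. This proves (1), and shows that $U$ and $\varphi(U)$ are causally convex.

If $\varphi(x)=\varphi(x')$, lift one such segment from both points. The lifts end at the same point because $\varphi_0$ is injective. Hence they coincide, and $\varphi$ is injective.

(2) Let $x_j\to p$ with $\varphi(x_j)$ convergent. We show that $p\in U$. Suppose that $p\in S_2^+$; the case $p\in S_2^-$ is dual.

Let $y\in[p,S_2]\setminus U$. By (C2), there are $y_j\in[x_j,S_2]\subset U$ converging to $y$. By Lemma 2, a subsequence of $\varphi(y_j)$ converges to some $y'$. Any $z\in G^-(y)\cap S_2^+$ lies in $U$ and satisfies $\varphi(z)\le y'$, so $y'\in S_1^+$. Lemma 4, with sign $-$ and the neighbourhoods $S_i^+$, extends $\varphi$ near $y$.

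Finitely many of these extensions cover the compact set $[p,S_2]\setminus U$. Any two have the same germ at each point of $\overline U$ in their common domain, by unique continuation. After shrinking their domains, they therefore patch with $\varphi$ to a local isomorphism on an open set $O\supset U\cup[p,S_2]$. The admissible set $\{x:[x,S_2]\subset O\}$ contains $p$. Hence $p\in U$.

(3) By (2), the glued space is Hausdorff. An inextendible causal curve in it contains an inextendible curve of $M_1$ or $M_2$, so it meets $S_1$. The complement of $S_1$ is the disjoint union of the open sets $S_1^-\cup S_2^-$ and $S_1^+\cup S_2^+$. Each intersection with $S_1$ passes from the first set to the second, so there is only one. ∎

## 5. The tube of a BTZ line

Fix $\delta>0$ with $|\kappa|\delta\le1$. In a BTZ model,
$$|uv|\le\delta\quad\Longrightarrow\quad \tfrac23\le\Omega\le2. \tag{6}$$

Let $S$ be a Cauchy surface of $N$, let $\ell$ be a BTZ line, and let $p=\ell\cap S$. Choose a centred box chart $\{|u|<\varepsilon,\ v<R\}$, with $\varepsilon<1$ and $R<\delta$, in which $S$ is a graph
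$$D=\{u=f(v,\theta),\ v<R\}.$$
Since $S$ is acausal, $-1<f\le0$. Let $Z=\{(u,v,\theta)\in X:v<R,\ u\ge f\}$.

**Lemma 6.** *The chart extends to an embedding in $N$ of a relatively open set $W$, with $D\subset W\subset Z$, that has the following properties.*

*(a) If $x\in W$, $x'\in Z$ and $x'\le x$, then $x'\in W$. Past-directed causal curves of $N$ starting in $W$ stay in $W$ until they meet $D$.*

*(b) The embedding has closed graph in $Z\times N$. If $N$ is Cauchy-maximal, then $W=Z$.*

*(c) The part in $W$ of each $u$-coordinate line is future-inextendible in $N$.*

*Proof.* Let $U_0$ be the open set of points $x\in N$ for which $[x,S]$ lies in the box. Then $U_0\cup Z$ is open in $X$, and $D$ is a Cauchy surface of it. Indeed, along a past-directed curve in $Z$ neither $u$ nor $v$ increases, so the curve stays in a compact set until it meets $D$. A future-directed curve from $x\in U_0\setminus Z$ stays in $[x,S]$ until it meets $D$. All crossings of $D$ are upward.

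Apply Proposition 5 to $M_1=N$ and $M_2=U_0\cup Z$, and put $W=U\cap Z$. This gives (a) and (b).

For (c), suppose that such a line has a future endpoint $q\in N$. By (b), the line cannot leave $W$ at a point of $Z$. Two cases remain.

If $u\to\infty$, then (a) and (4) put the whole half-axis $\{u\ge0\}$ in the compact set $J^+(p)\cap J^-(q)$. This half-axis is future-inextendible, which contradicts Lemma 2.

Otherwise $\kappa>0$ and $uv\to2/\kappa$. The timelike rays from $p$ to the points of the line then have Lorentzian length $T\to\infty$. This contradicts $(*)$ and (C1). ∎

We call $W\subset N$ a *tube* of $\ell$. By (c), its axis $\{v=0,\ 0\le u<\beta\}$ is all of $\ell\cap J^+(p)$. So $\ell$ is future complete exactly when $\beta=\infty$. By (a), $u<\beta$ throughout $W$.

The points where the BTZ lines meet $S$ form a closed discrete set. We choose the sets $D$ pairwise disjoint and locally finite. By (a), and the compactness of $J^-(K)\cap S$ for compact $K$, **the tubes are then pairwise disjoint and locally finite**.

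**Lemma 7.** *Let $L\supset\ell$ be a union of BTZ lines, and let $\Sigma$ be a Cauchy surface of $N\setminus L$. Then $\Sigma\cap W$ is a continuous graph $u=k(v,\theta)$ over $0<v<R$, provided $R$ is small. We have $f<k<\beta$, and $k\to\beta$ uniformly as $v\to0$.*

*For $0<\rho<R$, the sets $E_\rho=\Sigma\cap W\cap\{v\le\rho\}$ are closed in $N$ and form a neighbourhood basis of an isolated end of $\Sigma$. The sets $J^+(q)\cap\Sigma$, for $q\in\ell$, form a basis of the same end.*

*Proof.* By Lemma 3(a), we may shrink $R$ so that $D\setminus\{p\}\subset\Sigma^-$. By Lemma 6(c), each $u$-line of $W$ with $v>0$ meets $\Sigma$ exactly once. The resulting function $k$ is continuous because $\Sigma^\pm$ are open. Lemma 3(a), applied at each point of the axis, gives $k\to\beta$.

Let $Y$ be the subset $\{v\le\rho,\ u\le k\}$ of $W$, including the axis. A sequence in $Y$ with no accumulation point in $Y$ has $u\to\beta$. If it converged to some $q\in N$, the whole axis would lie in $J^+(p)\cap J^-(q)$, which is impossible. So $Y$ and $E_\rho$ are closed in $N$. As $E_\rho\cong(0,\rho]\times F$ has compact boundary in $\Sigma$, it defines an isolated end.

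Finally, let $q=(u_0,0)$ with $\max(0,\max_Fk(\rho,\cdot))<u_0<\beta$. A causal curve from $q$ can leave $Y$ only through $E_\rho$. Hence $J^+(q)\cap\Sigma=E_\rho\cap\{u\ge u_0\}$. ∎

### Thickness in the tube

Suppose that $\beta=\infty$. For $u>0$, define positive nonincreasing functions
$$y(u)=\sup\{v:(u,v,\theta)\in W\text{ for all }\theta\},\qquad z(u)=\min(y(u),\delta/u).$$

**Lemma 8.** *The line $\ell$ is thick if and only if $\sum_{j\ge0}\sqrt{2^jz(2^j)}=\infty$. If it is not thick, then $u\,y(u)\to0$ and $\sum_{j\ge0}\sqrt{2^jy(2^j)}<\infty$.*

*Proof.* By monotonicity, the first series converges exactly when $\int^\infty\sqrt{z/u}\,du$ does. Since $r=\Omega v$, (6) gives $w\ge\frac23z$. So divergence implies thickness.

If the series converges, then $uz(u)\to0$. Hence $z(u)=y(u)<\min(R,\delta/u)$ for large $u$. Since $F$ is compact, some point $(u,y(u),\theta)$ lies in $Z\setminus W$. By Lemma 6(b), the corresponding radial light ray has no endpoint in $N$. Thus $w(u)\le2y(u)$, and $\ell$ is not thick. ∎

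**Proof of Theorem A.3.** If $N$ is Cauchy-maximal, then $W=Z$. So $\beta=\infty$ and $z(u)=\delta/u$ for large $u$. The series in Lemma 8 diverges. ∎

## 6. Completeness: proof of Theorem A.1

In a tube, a graph $u=k(v,\theta)$ has induced metric $\Omega^2(-2\,dk\,dv+v^2h)$. It is spacelike exactly when
$$2\,\partial_vk+v^{-2}|d_Fk|^2<0. \tag{7}$$
In that case $k$ strictly decreases in $v$, and $u-k$ strictly increases along causal curves.

Choose a smooth convex function $\chi$ with $\chi(s)=|s|$ for $|s|\ge1$. Put
$$\operatorname{smax}(a,b)=\tfrac12\big(a+b+\chi(a-b)\big),\qquad \operatorname{smin}(a,b)=\tfrac12\big(a+b-\chi(a-b)\big).$$
These equal $\max$ and $\min$ when $|a-b|\ge1$. In general, $0\le\operatorname{smax}-\max\le\frac12$ and $0\le\min-\operatorname{smin}\le\frac12$. Their differentials are convex combinations of $da$ and $db$. Condition (7) is convex in $dk$, so both operations preserve piecewise smooth spacelike graphs.

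**Lemma 9.** *Suppose that the lines of $L$ are future complete. Let $A\subset N$ and $\Sigma\subset M=N\setminus L$ coincide outside the tubes of these lines. In each tube, suppose that:*

- *$A$ is the graph of a continuous function $a$ on $\{v<R\}$, and $\Sigma$ is the graph of a continuous function $k$ on $\{0<v<R\}$;*
- *both graphs are piecewise smooth and spacelike for $v>0$;*
- *$a\le k$, with equality for $v\ge\rho$ for some $\rho<R$, and $k\to\infty$ as $v\to0$.*

*Then $A$ is a Cauchy surface of $N$ if and only if $\Sigma$ is a Cauchy surface of $M$.*

*Proof.* Each line of $L$ meets $A$ once. The other inextendible causal curves $c$ of $N$ correspond to those of $M$, by deleting an initial segment in $L$. It suffices to show that each such $c$ meets $A$ and $\Sigma$ equally often.

In each tube, consider the open set $\Lambda=\{a<u<k\}$, with $k=\infty$ on the axis. Take a maximal interval on which $c$ lies in $\Lambda$. Towards the past, $u$ is bounded above. Towards the future, $v$ is bounded away from zero. So this part of $c$ lies in a compact subset of $W$ and has two endpoints.

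Both $u-a$ and, off the axis, $u-k$ strictly increase along $c$. Hence the past endpoint lies in $A\setminus\Sigma$ and the future endpoint lies in $\Sigma\setminus A$. Conversely, each intersection with $A\setminus\Sigma$ starts such an interval, and each intersection with $\Sigma\setminus A$ ends one. This gives the required bijection. ∎

### Necessity

Let $\Sigma$ be a complete, piecewise smooth, spacelike Cauchy surface of $M$. Take tubes and functions $k$ as in Lemma 7.

*Each line of $L$ is thick.* Fix $\theta$ and consider the divergent path $v\mapsto(k(v,\theta),v,\theta)$ as $v\to0$. By Cauchy–Schwarz, a piece on which $u$ and $v$ vary by $\Delta u$ and $\Delta v$ has $g_0$-length at most $\sqrt{2|\Delta u\,\Delta v|}$. If $\beta<\infty$, this and (6) give the path finite length. Hence $\beta=\infty$.

Suppose that the line is not thick. If $(u,v,\theta)\in W$ and $u\ge R(\operatorname{diam}F)^2$, then (4) gives
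$$(u/2,v/2,\theta')\le(u,v,\theta)\quad\text{for all }\theta'.$$
So $v\le2y(u/2)$. By Lemma 8, $uv\to0$ along our path, and (6) applies. For large $j$, the piece with $2^j\le u\le2^{j+1}$ has length at most $4\sqrt{2^jy(2^{j-1})}$. These numbers are summable by Lemma 8, which contradicts completeness.

*$N$ is Cauchy-complete.* In each tube put $\rho=R/2$. The end $E_\rho$ is complete. By Hopf–Rinow, there is $\rho'<\rho$ such that every path crossing the collar $\{\rho'\le v\le\rho\}$ of $\Sigma$ has length at least $1$.

On $v\le\rho$, replace $k$ by $a=\operatorname{smin}(k,b-v)$, where $b$ is a large constant. For large $b$, we have $a=k$ on the collar and $f\le a\le k$. Near the axis $a=b-v$, so $a$ extends continuously to it. By Lemma 9, the resulting piecewise smooth spacelike surface $A$ is a Cauchy surface of $N$.

Suppose that the regular part of $A$ contains a divergent path of finite length. The collars are disjoint, so the path visits only finitely many of the compact caps $A\cap\{v\le\rho'\}$. It eventually leaves all of them. Its tail is then a divergent path of finite length in $\Sigma$, a contradiction.

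### Sufficiency

Let $S$ be a complete, piecewise smooth, spacelike Cauchy surface of $N$. Build the tubes on $S$, and suppose that every line of $L$ is thick.

*A complete end in one tube.* For $j\ge0$, put
$$v_j=c_j\,z(2^{j+1}),\qquad d_j=v_j-v_{j+1},$$
where $(c_j)$ is a strictly decreasing sequence in $[\frac14,\frac12]$. Then $d_j>0$ and $v_j\to0$. By Lemma 8,
$$\infty=\sum_j\sqrt{2^jv_j}\le\sum_j\sum_{i\ge j}2^{(j-i)/2}\sqrt{2^id_i}\le\frac1{1-2^{-1/2}}\sum_i\sqrt{2^id_i}.$$
Let $e:(0,v_0]\to[1,\infty)$ be the piecewise linear function with $e(v_j)=2^j$. Its graph is spacelike, and
$$\int_0^{v_0}\sqrt{-e'(v)}\,dv=\sum_j\sqrt{2^jd_j}=\infty. \tag{8}$$
If $u=e(v)\in[2^j,2^{j+1}]$, then $v\le v_j<z(u)$. So the graph of $e$ lies in $W$ and satisfies $uv<\delta$.

Choose $\rho\le v_0$. On $0<v\le\rho$, replace $f$ by
$$k=\operatorname{smax}\big(f,\ e-e(\rho)-3\big).$$
Since $-1<f\le0$, we have $k=f$ near $v=\rho$, and $f\le k\le e$. So the graph $E$ of $k$ lies in $W$. Near $v=0$, the function $k$ differs from $e$ by a constant. By (6) and (8), every path in $E$ with $v\to0$ has infinite length.

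*All tubes together.* Enumerate the lines of $L$, and carry out this construction with $2\rho_i\operatorname{diam}F_i\le2^{-i}$. The induced metric on $\partial E_i$ is $\Omega^2\rho_i^2h$, so $\partial E_i$ has intrinsic diameter at most $2^{-i}$. By Lemma 9, the resulting surface $\Sigma$ is a piecewise smooth spacelike Cauchy surface of $M$.

Suppose that $\gamma$ is a divergent path of finite length in the regular part of $\Sigma$. For each $i$, it eventually avoids the compact set $\partial E_i$. It cannot remain in $E_i$, so it eventually avoids $E_i$.

Proceeding along $\gamma$, replace the part between its first entrance into an end $E_i$ and its last exit from that end by a shortest path in $\partial E_i$. This adds length at most $\sum2^{-i}$. By local finiteness of the tubes, the result is a divergent path of finite length in the regular part of $S$. This contradicts the completeness of $S$. ∎

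**Example.** In a flat BTZ model, for $a\ge0$, let
$$N_a=\{u<2\}\cup\Big\{u\ge2,\ v<\frac1{u(\log u)^a}\Big\}.$$
This is an open past set containing the complete Cauchy surface $\{t=0\}$ of the model. So every $N_a$ is Cauchy-complete, and its BTZ line is future complete. Here $w(u)=1/(u(\log u)^a)$ for $u\ge2$. By Theorem A.1, $N_a^\circ$ is Cauchy-complete exactly when $a\le2$. In particular, thickness cannot be replaced by future completeness.

## 7. Maximality: proof of Theorem A.2

**Lemma 10.** *Let $M=N\setminus L$ be as in Theorem A, and let $M'$ be a Cauchy extension of $M$. Then $N'=N\cup_MM'$ is a Cauchy extension of $N$ and a BTZ-extension of $M'$.*

*Proof.* Let $\Sigma$ be a Cauchy surface of $M$. If $N'$ is not Hausdorff, there is a sequence $x_j\in M$ converging to some $p\in L$ in $N$ and to some $q$ in $M'$. By Lemma 2, the set
$$K=J_{M'}^+(\{x_j\}_j\cup\{q\})\cap\Sigma$$
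is compact.

Let $p'\ge p$ lie on the line of $p$. By (C2), there are $y_j\ge x_j$ with $y_j\to p'$ in $N$. They lie in $M$, and eventually in $\Sigma^-$ by Lemma 3(a). So $y_j$ precedes a point of $\Sigma$, and that point belongs to $K$. Passing to the limit gives $p'\in J_N^-(K)$.

The whole future ray from $p$ along its line therefore lies in the compact set $J_N^+(p)\cap J_N^-(K)$. This contradicts Lemma 2, so $N'$ is Hausdorff.

Let $c$ be an inextendible causal curve in $N'$. It consists of an initial segment in $L$ followed by an inextendible curve $c'$ of $M'$; either part may be empty. If $c'$ is nonempty, it meets $M$ in a nonempty interval. If both parts are nonempty, that interval is initial in $c'$, because $N$ is open. So $c$ meets $N$ in a nonempty interval, and (CE) applies. Finally, $N'\setminus M'=L$. ∎

Suppose that $N$ is Cauchy-maximal. In Lemma 10 we must have $N'=N$, hence $M'=M$. So $M$ is Cauchy-maximal. The lines of $L$ are future complete by Theorem A.3. If one were prolongable, Lemma 3(b) would give a proper Cauchy extension of $N$.

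Conversely, assume the conditions on $M$ and $L$, and let $N'$ be a Cauchy extension of $N$. Let $L'$ be the union of the lines of $N'$ that meet $L$. By (CE), each of them meets $N$ in a single line of $L$. That line is a final segment of it, by future completeness.

Put $M'=N'\setminus L'$. Then $M'\cap N=M$, so $M$ is causally convex in $M'$. Let $c$ be an inextendible causal curve of $M'$. We check that it meets $M$.

- If $c$ is inextendible in $N'$, it meets $N$, hence $M$.
- If $c$ has a past endpoint in $L$, it starts in $M$.
- Otherwise $c$ has a past endpoint in $L'\setminus L$. Adding the past ray of this point makes it inextendible in $N'$. The added ray misses $N$, so $c$ meets $M$.

By (CE), $M'$ is a Cauchy extension of $M$, so $M'=M$. Hence $N'=N\cup L'$ is a BTZ-extension of $N$. No line of $L$ is prolongable, so $L'=L$ and $N'=N$. ∎

## 8. Maximal extensions and the conjecture

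**Proposition 11.** *Every globally hyperbolic $M$ has a Cauchy extension $\mathsf C(M)$ in which all its Cauchy extensions embed, and a BTZ-extension $\mathsf B(M)$ in which all its BTZ-extensions embed, by maps fixing $M$. They are, respectively, its unique Cauchy-maximal Cauchy extension and its unique BTZ-maximal BTZ-extension.*

*Proof.* Embeddings fixing $M$ are unique, by unique continuation. It is therefore enough to show that each family of extensions is directed, and that its direct limit belongs to the family. Such a limit is Hausdorff and has charts. Each of its singular lines is second countable, since it carries a length element, namely proper time or $du$.

*Cauchy extensions.* The family is directed by Proposition 5. Let $S$ be a Cauchy surface of $M$. An inextendible causal curve in the limit meets some member of the family, so it meets $S$. It does so only once, since each compact segment lies in one member. In particular every singular line meets $S$, so there are countably many.

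The regular part of the limit has countably many components. Each is second countable, because every connected Hausdorff Lorentzian manifold is [5, Appendix]. (In any dimension, the connection parallelizes the frame bundle and makes it metrizable.) So the limit is a Cauchy extension.

*BTZ-extensions are directed.* Let $N_1,N_2$ be BTZ-extensions of $M$, and let $\Gamma$ be the closure of the diagonal of $M$ in $N_1\times N_2$. By Lemma 3(b), Lemma 4 applies with sign $+$ at every point of $\Gamma$. Since $M$ is dense, $\Gamma$ is the graph of an isomorphism between open sets $U_i\subset N_i$. The graph is closed, so gluing along it gives a Hausdorff spacetime $N$.

Each $U_i$ is a future set in $N_i$. To see this, let $x_j\in M$ converge to $p_1$ in $N_1$ and to $p_2$ in $N_2$, and let $q\ge p_1$. Choose $y_j\ge x_j$ converging to $q$, and choose $q'\in G^+(q)\subset M$. For large $j$ we have $x_j\le y_j\le q'$ in $M$. So $y_j$ subconverges in $N_2$, and $q\in U_1$.

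It follows that $N_1$ and $N_2$ are future sets in $N$. A compact set $K\subset N$ is a union of compact sets $K_i\subset N_i$. By (C3), it lies in the past of a finite set $P\subset M$. Every causal curve with ends in $K$ thus extends to a curve in some $N_i$ from $K_i$ to $P$. So $(*)$ holds, and $N$ is a BTZ-extension of $M$.

*Their limit is a BTZ-extension.* Countably many BTZ lines of the limit meet $M$. By Lemmas 3(b) and 7, each other BTZ line determines an isolated end of a fixed Cauchy surface $\Sigma$ of $M$. The description by the sets $J^+(q)\cap\Sigma$ shows that this end does not depend on the member of the family used. Distinct lines give distinct ends, since they have disjoint tubes in a common member.

There are only countably many such ends. Indeed, fix a compact exhaustion $(K_j)$ of $\Sigma$; each of these ends is the only end of some component of some $\Sigma\setminus K_j$. So the limit is second countable.

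Each compact subset of the limit lies in one member, and the members are future sets. Hence $(*)$ holds in the limit. ∎

**Proof of Theorem B.1.** Put $M_2=\mathsf{BC}(M)$. Let $M_3$ be a Cauchy extension of $M_2$, and let $M_4$ be a BTZ-extension of $M_3$. We must show that $M_4=M_3$.

The spacetime $Y=M_2^\circ=\mathsf C(M)^\circ$ is Cauchy-maximal by Theorem A.2. It is causally convex in $M_4$, by (CE) and Lemma 3. Let
$$P=J_{M_4}^-(Y).$$
This is an open past set, so it is globally hyperbolic. It contains $M_2$ by (C3).

Let $S$ be a Cauchy surface of $M_2$, and take $S^\pm$ in $M_3$. We claim that
$$P^\circ=Y\cup(S^-)^\circ. \tag{9}$$
A non-BTZ point of $S^-$ precedes a non-BTZ point of $S$, which lies in $Y$. Conversely, $P^\circ\subset M_3$. A point of $P^\circ$ outside $S^-$ lies causally between $S$ and $Y$, so it belongs to $M_2$. This proves (9).

Suppose that an inextendible causal curve of $P^\circ$ misses $Y$. By (9) it stays in $S^-$, so it has a future endpoint in $S^-\cup S$. That endpoint is not a BTZ point, so it lies in $P^\circ$. This is a contradiction.

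By (CE), $P^\circ$ is a Cauchy extension of $Y$, and therefore $P^\circ=Y$. So $P$ is a BTZ-extension of $M_2$. Since $M_2$ is BTZ-maximal, $P=M_2$.

Finally, suppose that $p\in M_4\setminus M_3$. A radial light ray issuing from $p$, with $p$ removed, is past-inextendible in $M_3$. Prolong it to an inextendible causal curve of $M_3$. This curve meets $S$ at a non-BTZ point, hence at a point of $Y$. Thus $p\in P=M_2$, a contradiction. ∎

**Proof of Theorem B.2.** It suffices to treat a single extension $M\subset N$. For a Cauchy extension, $\mathsf C(N)=\mathsf C(M)$ and there is nothing to prove. For BTZ-extensions we use the following fact.

$(\dagger)$ *If $N$ is a BTZ-extension of $M$, there is a spacetime that is both a Cauchy extension of $N$ and a BTZ-extension of $\mathsf C(M)$, compatibly on $M$.*

Indeed, $\mathsf C(M)=\mathsf C(M^\sharp)$ by Lemma 3(b), and Lemma 10 applies to $M^\sharp\subset N$.

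Let $N'$ be given by $(\dagger)$. Then $\mathsf C(N')=\mathsf C(N)$ and $\mathsf B(N')=\mathsf{BC}(M)$. Apply $(\dagger)$ again, to $N'\subset\mathsf{BC}(M)$. We obtain a spacetime $N''$ that is a Cauchy extension of $\mathsf{BC}(M)$ and a BTZ-extension of $\mathsf C(N)$.

By part 1, $N''$ is BTZ-maximal, so $N''=\mathsf{BC}(N)$. Therefore
$$\mathsf E(N)=\mathsf C(N'')=\mathsf{CBC}(M)=\mathsf E(M).$$
If $N$ is maximal in both senses, then $N=\mathsf E(N)$. This gives the uniqueness statement. ∎

**Proof of Corollary C.** Let $N$ be a BTZ-extension of a Cauchy-complete $M$. By Lemma 3(b), $M^\sharp$ is Cauchy-complete. By Theorem A.1, so is $N$.

For the equivalence, note that $N^\circ=M^\circ$ for every BTZ-extension $N$ of $M$. The implication (iii)⇒(ii) is trivial.

If $N$ is as in (ii), then $M^\circ$ is Cauchy-maximal by Theorem A.2. It is Cauchy-complete by Theorems A.3 and A.1. So (i) holds.

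If (i) holds, Theorem A.1 shows that $\mathsf B(M)$ is Cauchy-complete and that its BTZ lines are thick, hence future complete. None is prolongable, because $\mathsf B(M)$ is BTZ-maximal. By Theorem A.2, $\mathsf B(M)$ is Cauchy-maximal. So (iii) holds. ∎
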